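\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sdr}{\widehat\mu^{\,\mathsf{SDR}}}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of a corrected error bound for robust mean estimation
by iterative spectral dimension reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
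We revisit the spectral dimension reduction (SDR) estimator of a Gaussian mean
under adversarial contamination. The main theorem of Bateni, Minasyan and
Dalalyan (2022) bounds its error by a multiple of
$(\sqrt{r/n}+\eps\sqrt{\log(2/\eps)})\sqrt{\log p}$, where $n$ is the sample
size, $p$ the dimension, $r$ the effective rank and $\eps$ the contamination
rate. We show that this statement is false as printed: already for $p=2$, the
error can grow like $\eps\sqrt{\log n}$. We then give one short proof of two
corrected statements. For the unchanged estimator, the bound holds with
$\log(2/\tau)$ in place of $\log(2/\eps)$, where $\tau$ is the tuning parameter
of the filter. If the threshold applied to each point depends on the rank of its
distance to the median, the announced bound holds in full, with a smaller
explicit constant and still without knowledge of $\eps$. The proof uses only
Gaussian concentration and the Slepian--Gordon comparison inequalities.
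\end{abstract}

\section{Introduction}

Estimating a mean when part of the sample has been replaced by an adversary is
a basic task of robust statistics. In high dimension, the classical solutions
are either hard to compute, like Tukey's median, or lose a power of the
dimension, like the geometric median \citep{CGR,LRV}. Polynomial-time estimators
avoiding this loss were first found by \citet{LRV} and \citet{DKK16}.

The method of \citet{LRV} discards the points lying far from a median, averages
the others along the directions of small empirical variance, and repeats the
operation in the remaining directions. \citet{BMD}, henceforth BMD, developed it
into the SDR estimator. Their Theorem~1 asserts a nearly minimax error bound for
an arbitrary known covariance matrix and any contamination rate $\eps<1/2$, of
which only an upper bound is known.

The purpose of this paper is to give a simple proof of that bound. It cannot be
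proved exactly as printed, because it is false. The threshold prescribed by BMD
tends to infinity with the sample size, and outliers placed below it create an
unbounded bias (Theorem~\ref{thm:lower}). We prove instead the two statements in
Table~\ref{tab}. The first keeps the estimator and corrects one logarithm. The
second keeps the entire conclusion and changes one line of the filter. Both are
contained in Theorem~\ref{thm:main} and have the same proof.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Filter & Error rate, divided by $\sqrt{\log p}$ & Status\\
\midrule
fixed (BMD) & $\sqrt{r/n}+\eps\sqrt{\log(2/\eps)}$ & false (Theorem~\ref{thm:lower})\\
fixed (BMD) & $\sqrt{r/n}+\eps\sqrt{\log(2/\tau)}$ & proved (Theorem~\ref{thm:main})\\
ranked & $\sqrt{r/n}+\eps\sqrt{\log(2/\eps)}$ & proved (Theorem~\ref{thm:main})\\
\bottomrule
\end{tabular}
\caption{Error bounds for SDR at a fixed confidence level. Neither filter uses
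$\eps$.}
\label{tab}
\end{table}

The closest analysis is that of BMD. It consists of a proposition and eight
lemmas, relies on the covariance bounds of \citet{KL}, and needs a second pass to
obtain an explicit constant. Ours consists of a proposition and two lemmas. The
savings come from three places.
\begin{itemize}
\item We use second moments about the true mean and average over $k+1$
eigenvectors, where $k$ is the next dimension. The spectral step becomes a scalar
quadratic inequality. It needs no subgroup covariances and no Weyl inequalities,
and the last iteration is just the case $k=0$.
\item One bound on the operator norms of submatrices controls the number of
rejected inliers, their sum and their second moments.
\item One Gaussian comparison gives both this bound and the deviation of the
sample covariance, with explicit constants. The two claims of BMD thereby merge
into one.
\end{itemize}

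Several ideas are borrowed. Bounding an intermediate eigenvalue by the trace of
the outliers' contribution is due to \citet{LRV}. That a small variance certifies
an accurate mean is the principle behind \citet{DKK16,DKK17}; see the certificate
lemma in \citet{DK}. The bound on the geometric median is Lemma~2 of \citet{DM},
which we reprove. Its uniform use over subspaces, and the counting of rejected
inliers through submatrices, come from BMD. The Gaussian comparison is the
classical one of \citet{Gordon}; see also \citet{DS}. Finally, comparing the
empirical tail of the distances with a Gaussian tail, as our ranked filter does,
is in the spirit of \citet{Gervini} and of the filter of \citet{DKK16}.

\medskip\noindent\textit{Notation.}
We write $[n]=\{1,\dots,n\}$, and $\|\cdot\|$, $\|\cdot\|_{\op}$,
$\|\cdot\|_{F}$ for the Euclidean, operator and Frobenius norms. The orthogonal
projection onto a subspace $V$ is $P_V$. The symbols $\vee$ and $\wedge$ denote
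maximum and minimum, $x_+=x\vee0$ and $\log_+x=(\log x)_+$. Sample covariances
are normalized by the number of points, and $\eps\sqrt{\log(2/\eps)}$ is read as
$0$ when $\eps=0$.

\section{The contamination model and the SDR estimator}\label{sec:model}

\begin{definition}
The sample $X_1,\dots,X_n\in\R^p$ follows the model
$\mathrm{GAC}(\mu^*,\Sigma,\eps)$ if it can be coupled with independent
$\mathcal N_p(0,\Sigma)$ vectors $\xi_1,\dots,\xi_n$ so that the set of outliers
$\cO=\{i:X_i\ne\mu^*+\xi_i\}$ has at most $n\eps$ elements. The inliers are
$\cI=[n]\setminus\cO$.
\end{definition}

The outliers and their indices may depend on all the $\xi_i$. As in BMD, $\Sigma$
is known, $\|\Sigma\|_{\op}=1$, and $\eps\le\eps^*$ for a known $\eps^*<1/2$. We
assume $p\ge2$, since the bounds below vanish for $p=1$.

Given dimensions $p=p_0>\dots>p_L=1>p_{L+1}=0$ and a filter, SDR starts from
$V_0=\R^p$ and performs the following steps for $\ell=0,\dots,L$.
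\begin{enumerate}
\item Apply the filter in $V_\ell$. Let $\bar X_\ell$ and $\widehat\Sigma_\ell$
be the mean and the covariance of the retained $X_i$.
\item Restrict the quadratic form $\widehat\Sigma_\ell-\Sigma$ to $V_\ell$. Let
$U_\ell$ be the span of its bottom $p_\ell-p_{\ell+1}$ eigenvectors, and let
$V_{\ell+1}$ be the orthogonal complement of $U_\ell$ in $V_\ell$.
\end{enumerate}
The output is $\sdr=\sum_{\ell=0}^LP_{U_\ell}\bar X_\ell$. The spaces $U_\ell$
form an orthogonal decomposition of $\R^p$. Ties are broken arbitrarily. The
output may be defined arbitrarily if a filter retains nothing, which does not
happen on the event we work with.

\subsection{Choice of the dimensions}

Following BMD, we take $p_{\ell+1}=\lceil p_\ell/e\rceil$ for $\ell<L$. We use
only that
\begin{equation}\label{eq:dim}
p_\ell\le e\,(p_{\ell+1}+1)\quad(0\le\ell\le L),\qquad L+1\le3\log p .
\end{equation}
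For the second inequality, note that $p_\ell-1\ge2(p_{\ell+1}-1)$ and
$p_{L-1}\ge2$, so that $2^{L+1}\le4(p-1)\le p^2$.

\subsection{Choice of the filter}

Fix $\delta\in(0,1/2)$ and a number $r\ge\Tr\Sigma$. The two cases of interest are
the effective rank $r=\Tr\Sigma$ and the dimension $r=p$. Put
\[
\rho=\frac{\sqrt r+\sqrt{2\log(2/\delta)}}{\sqrt n},\qquad
\tau=\frac14\wedge\frac{\rho}{\sqrt{\log_+(2/\rho)}},\qquad
b=1+\frac{\rho}{\sqrt\tau},\qquad w=1-2\eps^*,
\]
and define two decreasing functions of $\alpha\in(0,1]$:
\[
s(\alpha)=b+\sqrt{2\log(e/\alpha)},\qquad t(\alpha)=\frac{2b}{w}+s(\alpha).
\]
To filter in a subspace $V$ of dimension $q$, compute a geometric median of the
points $P_VX_i$, that is, a minimizer of the sum of the distances to them. Let
$d_i$ be the distance from $P_VX_i$ to this median, and let
$R_i=|\{j:d_j\ge d_i\}|$ be its rank. The point $i$ is retained if
$d_i\le t(\alpha_i)\sqrt q$, where
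\[
\alpha_i=\tau\quad\text{(\emph{fixed} filter)},\qquad\qquad
\alpha_i=\tau\vee\frac{R_i}{3n}\quad\text{(\emph{ranked} filter)}.
\]
Since
$t(\tau)=\frac{3-2\eps^*}{1-2\eps^*}\big(1+\rho/\sqrt\tau\big)+\sqrt{2+2\log(1/\tau)}$,
the fixed filter gives exactly the estimator of Theorem~1 in BMD. The ranked
filter has the same inputs and costs one additional sort per iteration.

\section{Upper and lower bounds on the error}

Theorem~1 of BMD makes two claims for the fixed filter. For $r=\Tr\Sigma$ and a
universal constant $\mathsf C$, with probability at least $1-\delta$,
\begin{equation}\label{eq:claim1}
\|\sdr-\mu^*\|\le\frac{\mathsf C\sqrt{\log p}}{1-2\eps^*}
\bigg(\sqrt{\frac rn}+\eps\sqrt{\log(2/\eps)}+\sqrt{\frac{\log(1/\delta)}n}\bigg).
\end{equation}
For $r=p$ and $\delta<1/5$, with probability at least $1-5\delta$,
\begin{equation}\label{eq:claim2}
\|\sdr-\mu^*\|\le\frac{156\sqrt{2\log p}}{1-2\eps^*}
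\bigg(\sqrt{\frac{2p}n}+\eps\sqrt{\log(2/\eps)}+\sqrt{\frac{3\log(2/\delta)}n}\bigg).
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $p\ge2$, $\delta\in(0,1/2)$, $0\le\eps\le\eps^*<1/2$, $\|\Sigma\|_{\op}=1$ and
$r\ge\Tr\Sigma$. Under $\mathrm{GAC}(\mu^*,\Sigma,\eps)$, with probability at
least $1-\delta$,
\[
\|\sdr-\mu^*\|\le\frac{200\sqrt{\log p}}{1-2\eps^*}
\bigg(\sqrt{\frac rn}+\eps\sqrt\Lambda+\sqrt{\frac{2\log(2/\delta)}n}\bigg),
\]
where $\Lambda=\log(2/\tau)$ for the fixed filter and $\Lambda=\log(2/\eps)$ for
the ranked filter.
\end{theorem}

For the ranked filter, this gives \eqref{eq:claim1} with $\mathsf C=400$, because
$\log(2/\delta)\le2\log(1/\delta)$. It also gives \eqref{eq:claim2}, with
probability $1-\delta$, because $200<156\sqrt2$. For the fixed filter, it gives
both claims whenever $\tau\ge\eps$. It gives them up to a factor $\sqrt K$
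whenever $\tau\ge\eps^K$ with $K\ge1$. The next theorem shows that some such
restriction is necessary, and that $\sqrt{\log(2/\tau)}$ is the right factor for
the fixed filter.

\begin{theorem}\label{thm:lower}
Let $p=r=2$, $\Sigma=I_2$, $\mu^*=0$, and fix $0<\eps\le\eps^*<1/2$ and
$\delta\in(0,1/2)$. For every large enough $n$, there is a distribution in
$\mathrm{GAC}(0,I_2,\eps)$ under which SDR with the fixed filter satisfies, with
probability at least $1-\delta$,
\[
\|\sdr-\mu^*\|\ge\frac\eps2\sqrt{\log(2/\tau)}\ge\frac\eps4\sqrt{\log n}.
\]
\end{theorem}

The right-hand sides of \eqref{eq:claim1} and \eqref{eq:claim2} stay bounded as
$n\to\infty$. Taking $\delta=1/10$ therefore refutes both claims for the fixed
filter. The gap in BMD lies in the last subsection of their proof of Theorem~1.
There, the term $14.4\,\eps\sqrt{L\log(2/\tau)}$ is absorbed into a constant
multiple of $\sqrt L\,\big(\tau\sqrt{\log(2/\tau)}+\eps\sqrt{\log(2/\eps)}\big)$,
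which is not possible when $\tau\to0$ with $\eps$ fixed.

\section{Summary and related work}

The guarantee announced for SDR holds once the filter uses ranks, and it holds
for the original filter with one logarithm corrected. We have not treated the
extensions in BMD to sub-Gaussian data and to an approximately known covariance.
Their proofs contain the same absorption step. We also leave open whether the
factor $\sqrt{\log p}$ can be removed.

\citet{PSBR} analyze the recursion of \citet{LRV} under moment assumptions, with
sample splitting. Other estimators avoid the factor $\sqrt{\log p}$: see
\citet{DM} for iterative reweighting, and \citet{MZ} for the statistically optimal
rate with anisotropic Gaussians. \citet{CSS} study the error of efficient
estimators as $\eps$ approaches $1/2$.

\section{Proof of Theorem~\ref{thm:main}}

Let $\Xi$ be the $p\times n$ matrix with columns $\xi_i$, let $\Xi_J$ be its
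submatrix with columns in $J\subset[n]$, and put $\sigma_v=\|\Sigma^{1/2}v\|$. Let
$\Omega$ be the event on which
\begin{align}
\Big\|\sum_{i=1}^n\xi_i\Big\|&\le n\rho,\tag{A}\label{A}\\
\big|\,\|\Xi^\top v\|-\sqrt n\,\sigma_v\big|&\le2\sqrt n\,\rho
&&\text{for all unit vectors }v,\tag{B}\label{B}\\
\|\Xi_J\|_{\op}&\le\sqrt{n\alpha}\;s(\alpha)
&&\text{for all }\alpha\in[\tau,1]\text{ and }|J|\le n\alpha.\tag{C}\label{C}
\end{align}
Lemma~\ref{lem:event} shows that $\mathbb P(\Omega)\ge1-\delta$. Everything else
is deterministic, so it does not matter that the subspaces $V_\ell$ depend on the
data.

\subsection{Bounding the mean along the bottom eigenvectors}

\begin{proposition}\label{prop}
Let $(z_i)_{i\in\cS}$ be $N$ points of a $q$-dimensional Euclidean space, with
mean $\bar z$ and covariance $\widehat\Gamma$. Let $\cS=\cG\cup\cB$ be a partition
with $\cG\neq\varnothing$. For a symmetric matrix $\Gamma$, let $\omega$ be the
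difference between the largest and the smallest eigenvalue of
$E=\sum_{\cG}z_iz_i^\top-N\Gamma$. If $0\le k<q$ and $U$ is the span of the bottom
$q-k$ eigenvectors of $\widehat\Gamma-\Gamma$, then
\[
\|P_U\bar z\|\le\frac2{|\cG|}\Big\|\sum_{\cG}z_i\Big\|
+\sqrt{\frac{|\cB|\,K}{N|\cG|}},\qquad\text{where}\quad
K=\omega+\frac1{k+1}\sum_{\cB}\|z_i\|^2 .
\]
\end{proposition}

\begin{proof}
Put $M=\sum_\cB z_iz_i^\top$ and
$H=N(\widehat\Gamma-\Gamma)=E+M-N\bar z\bar z^\top$. Let $u\in U$ be a unit vector,
and let $v_1,\dots,v_{k+1}$ be the top orthonormal eigenvectors of $H$. Then
$u^\top Hu\le v_j^\top Hv_j$ for each $j$. Averaging over $j$ gives
\[
u^\top Hu\le\lambda_{\max}(E)+\frac{\Tr M}{k+1}.
\]
With $y=\langle u,\bar z\rangle$, it follows that $u^\top Mu\le K+Ny^2$. Setting
$h=\sum_\cG\langle u,z_i\rangle$, we get by Cauchy--Schwarz
\[
(Ny-h)^2=\Big(\sum_\cB\langle u,z_i\rangle\Big)^2\le|\cB|\,(K+Ny^2).
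\]
As $N-|\cB|=|\cG|$, this yields $N|\cG|\,y^2\le2N|h||y|+|\cB|K$. Hence
$|y|\le2|h|/|\cG|+\sqrt{|\cB|K/(N|\cG|)}$.
\end{proof}

\subsection{Bounding the effect of the filter}

Set $\beta=\tau$ for the fixed filter and $\beta=\tau\vee\frac{\eps}{3e}$ for the
ranked filter.

\begin{lemma}\label{lem:filter}
Let $V$ be any subspace of dimension $q\ge1$. Put $z_i=P_V(X_i-\mu^*)$, and let
$\cB$ be the set of outliers retained by the filter in $V$. On $\Omega$:
\begin{enumerate}
\item[\rm(i)] every geometric median $c$ of the $z_i$ satisfies
$\|c\|\le2b\sqrt q/w$;
\item[\rm(ii)] the fixed filter rejects at most $n\tau$ inliers, and the ranked
filter at most $n(\tau\vee\frac\eps2)$;
\item[\rm(iii)] $\sum_\cB\|z_i\|^2\le25\,n\eps q\,s(\beta)^2/w^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use twice that $\|P_V\Xi_J\|_F^2\le q\|\Xi_J\|_{\op}^2$.

(i) By the minimality of $c$ and the triangle inequality,
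\[
0\ge\sum_{i=1}^n\big(\|z_i-c\|-\|z_i\|\big)\ge(|\cI|-|\cO|)\|c\|-2\sum_\cI\|z_i\|.
\]
Here $|\cI|-|\cO|\ge nw$. By \eqref{B},
$\|\Xi\|_{\op}\le\sqrt n(1+2\rho)\le b\sqrt n$, so that
$\sum_\cI\|z_i\|\le\sqrt n\|P_V\Xi\|_F\le nb\sqrt q$.

(ii) For $\alpha\in[\tau,1]$, the set $J$ of inliers with $d_j>t(\alpha)\sqrt q$
has at most $n\alpha$ elements. Indeed, (i) gives $\|P_V\xi_j\|>s(\alpha)\sqrt q$
for $j\in J$. If $\alpha'=|J|/n$ exceeded $\alpha$, we would get
$\|\Xi_J\|_{\op}^2>n\alpha's(\alpha)^2\ge n\alpha's(\alpha')^2$, contrary to
\eqref{C}. Taking $\alpha=\tau$ settles the fixed filter.

For the ranked filter, let $i$ be a rejected point with the smallest $d_i$, if
there is one. The $R_i$ points with $d_j\ge d_i$ include all the rejected points,
and they satisfy $d_j>t(\alpha_i)\sqrt q$. So at most $n\alpha_i$ of them are
inliers, and $R_i\le n(\alpha_i+\eps)$. Either $\alpha_i=\tau$, or $R_i=3n\alpha_i$
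and then $\alpha_i\le\eps/2$.

(iii) For $i\in\cB$, we have $\|z_i\|\le d_i+\|c\|\le5\sqrt q\,s(\alpha_i)/w$. By
Minkowski's inequality, it thus suffices to show that
$\sum_\cB\log(e/\alpha_i)\le n\eps\log(e/\beta)$. This is clear if $\beta=\tau$.
Otherwise the filter is the ranked one, and the $j$-th farthest point of $\cB$ has
$\alpha_i\ge j/(3n)$. With $m=|\cB|\le n\eps$ and $m!\ge(m/e)^m$,
\[
\sum_\cB\log\frac e{\alpha_i}\le\sum_{j=1}^m\log\frac{3en}j
\le m\log\frac{3e^2n}m\le n\eps\log\frac{3e^2}\eps=n\eps\log\frac e\beta.\qedhere
\]
\end{proof}

\subsection{Bounding the probability of $\Omega$}

We use two textbook facts.

\smallskip\noindent\emph{Concentration} \citep[Theorem 5.6]{BLM}. If $F$ is a
$1$-Lipschitz function of a standard Gaussian vector, then
$\mathbb P(F>\E F+x)\le e^{-x^2/2}$ for all $x\ge0$.

\smallskip\noindent\emph{Comparison} (Slepian and Gordon; see \citealp{Gordon},
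and \citealp[Section 3.3]{LT}). Let $\Phi_{v,u}$ and $\Psi_{v,u}$ be continuous
centered Gaussian processes on a product of two spheres. Suppose that
$\E\,\Phi_{v,u}\Phi_{v',u'}\ge\E\,\Psi_{v,u}\Psi_{v',u'}$, with equality when
$v=v'$. Then, for every continuous $f$ and either sign,
\[
\E\max_v\Big\{\pm\Big(\max_u\Phi_{v,u}-f(v)\Big)\Big\}\le
\E\max_v\Big\{\pm\Big(\max_u\Psi_{v,u}-f(v)\Big)\Big\}.
\]
The sign $+$ is Slepian's inequality and the sign $-$ is Gordon's. Both are
integrated over the level and extended from finite index sets by continuity.

\begin{lemma}\label{lem:event}
We have $\mathbb P(\Omega)\ge1-\delta$.
\end{lemma}

\begin{proof}
Fix $J$ of size $m\ge1$ and $a\ge0$. Put
$F_\pm=\max_{\|v\|=1}\{\pm(\|\Xi_J^\top v\|-a\sigma_v)\}$. These are $1$-Lipschitz
functions of the standard Gaussian matrix $Z$ in the representation
$\Xi_J=\Sigma^{1/2}Z$. Take $\gamma\sim\mathcal N(0,1)$,
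$g\sim\mathcal N_m(0,I_m)$ and $\zeta\sim\mathcal N_p(0,\Sigma)$, independent of
each other and of $\Xi$. For unit vectors $v\in\R^p$ and $u\in\R^m$, let
\[
\Phi_{v,u}=\langle\Xi_J^\top v,u\rangle+\gamma\sigma_v,\qquad
\Psi_{v,u}=\sigma_v\langle g,u\rangle+\langle\zeta,v\rangle .
\]
Their covariances differ by
$(\sigma_v\sigma_{v'}-v^\top\Sigma v')(1-\langle u,u'\rangle)\ge0$, which vanishes
for $v=v'$. Jensen's inequality in $\gamma$, followed by the comparison with
$f(v)=a\sigma_v$, gives
\[
\E F_\pm\le\E\big(\pm(\|g\|-a)\big)_++\E\|\zeta\|,
\qquad\text{where }\E\|\zeta\|\le\sqrt r.
\]
For $a=0$, we obtain $\E\|\Xi_J\|_{\op}\le\sqrt m+\sqrt r$. For $a=\sqrt m$, we
obtain $\E F_\pm\le\sqrt2+\sqrt r$, because
$\E\big|\|g\|-\sqrt m\big|\le\E\big|\|g\|^2-m\big|/\sqrt m\le\sqrt2$.

Now apply concentration. Let $x=\sqrt{2\log(2/\delta)}\ge\sqrt2$, so that
$\sqrt n\rho=\sqrt r+x$. Since $n^{-1/2}\sum_i\xi_i$ has the law of $\zeta$,
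\eqref{A} fails with probability at most $\delta/2$. Since $r\ge1$, we have
$2\sqrt n\rho\ge\sqrt2+\sqrt r+(x+1)$. So \eqref{B} fails with probability at most
$2e^{-(x+1)^2/2}\le\delta/4$.

Finally, let $y_m=\sqrt{2m\log(en/m)}$. Then $\binom nm\le e^{y_m^2/2}$ and
$xy_m\ge2\sqrt m$. The probability that some nonempty $J$ satisfies
$\|\Xi_J\|_{\op}>\sqrt{|J|}+\sqrt n\rho+y_{|J|}$ is therefore at most
\[
\sum_{m=1}^n\binom nm e^{-(x+y_m)^2/2}\le
\frac\delta2\int_0^\infty e^{-2\sqrt z}\,dz=\frac\delta4 .
\]
Otherwise \eqref{C} holds, because $m\log(en/m)$ increases on $(0,n]$ and
$\rho\le\rho\sqrt{\alpha/\tau}$.
\end{proof}

\subsection{Assembling the bounds}

We work on $\Omega$ and measure all errors in terms of
\[
D=\rho+\eta s,\qquad\text{where}\quad
\eta=\tau+\tfrac32\eps\in[\beta,1]\quad\text{and}\quad s=s(\beta)\ge1 .
\]
Fix $\ell\in\{0,\dots,L\}$. We apply Proposition~\ref{prop} in $V=V_\ell$, with
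$q=p_\ell$, $k=p_{\ell+1}$, $z_i=P_V(X_i-\mu^*)$, and $\Gamma$ the restriction of
$\Sigma$ to $V$. The sets $\cG$ and $\cB$ are the retained inliers and the retained
outliers. Put $J=[n]\setminus\cG$. By Lemma~\ref{lem:filter}(ii),
\[
|J|\le n\eta,\qquad
|\cG|\ge n\big(\tfrac34-\eps\big)\ge\frac n4\vee\frac{3nw}4,\qquad
\frac{|\cB|}N\le\frac{4\eps}3\le\eta .
\]
Then \eqref{C} gives $\|\Xi_J\|_{\op}^2\le n\eta s^2$. Together with \eqref{A},
this yields
\[
\Big\|\sum_\cG z_i\Big\|\le n\rho+\sqrt{|J|}\,\|\Xi_J\|_{\op}\le nD .
\]
For a unit vector $v\in V$,
\[
v^\top Ev=\big(\|\Xi^\top v\|^2-n\sigma_v^2\big)-\|\Xi_J^\top v\|^2+(n-N)\sigma_v^2 .
\]
By \eqref{B}, the first term is at most $4n\rho(1+\rho)$ in absolute value. The
other two lie in $[-n\eta s^2,0]$ and $[0,n\eta]$. Hence
$\eta\omega\le n\big(8\rho(\eta+\rho)+2\eta^2s^2\big)\le8nD^2$. Using
Lemma~\ref{lem:filter}(iii), \eqref{eq:dim} and $\eps\le2\eta/3$, we get
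\[
\eta K\le8nD^2+25e\,n\eps\eta s^2/w^2\le54\,nD^2/w^2 .
\]
Since $|\cB|/(N|\cG|)\le4\eta/n$, Proposition~\ref{prop} gives
\[
\|P_{U_\ell}(\bar X_\ell-\mu^*)\|\le\Big(\frac83+\sqrt{216}\Big)\frac Dw\le\frac{18D}w .
\]
These $L+1$ vectors are orthogonal and add up to $\sdr-\mu^*$. By \eqref{eq:dim},
\begin{equation}\label{eq:final}
\|\sdr-\mu^*\|\le18\sqrt{3\log p}\;D/w .
\end{equation}

It remains to bound $D$. The definition of $\tau$ gives $\tau\le\rho$ and
$\tau^2\log(2/\rho)\le\rho^2$. As $\log(e/\tau)\le\log(2/\rho)+\rho/(2\tau)$, we
have $2\tau^2\log(e/\tau)\le4\rho^2$. Thus
\[
\tau s\le\tau s(\tau)\le\rho+\rho/2+2\rho=3.5\rho .
\]
Next, $\rho^2\log(2/\rho)\le1$ gives $\rho/\sqrt\tau\le1\vee2\rho$, so that
$\eps b\le2\eps+\rho$. For both filters, $2\log(e/\beta)\le2\Lambda+5$ and
$\Lambda\ge\log4$. Therefore
\[
D=\rho+\tau s+1.5\,\eps s\le6\rho+1.5\,\eps\big(2+\sqrt{2\Lambda+5}\big)
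\le6.2\,\big(\rho+\eps\sqrt\Lambda\big).
\]
Since $18\cdot\sqrt3\cdot6.2<200$, the theorem follows from \eqref{eq:final}.\qed

\section{Proof of Theorem~\ref{thm:lower}}

Write $t=t(\tau)$. Replace $\lfloor n\eps/2\rfloor$ observations by the point
$t\,(\frac12,1)$, and as many others by $t\,(\frac12,-1)$. As $n\to\infty$, we have
$\tau\le\rho=O(n^{-1/2})$, $b=O(1)$ and $t\ge\sqrt{2\log(2/\tau)}\to\infty$. We
consider the first iteration, and all limits below are uniform on $\Omega$.

By Lemma~\ref{lem:filter}(i), the median has norm $O(1)$. The outliers are then at
distance $\frac{\sqrt5}2t+O(1)<\sqrt2\,t$ from it, so they are all retained for
large $n$. By Lemma~\ref{lem:filter}(ii), only $o(n)$ inliers are rejected. Since
$\|\Xi\|_{\op}\le b\sqrt n$, the retained inliers contribute $O(n)$ to
$\sum X_i$ and to $\sum X_iX_i^\top$. Consequently,
\[
\frac{\bar X_0}t\longrightarrow\begin{pmatrix}\eps/2\\0\end{pmatrix},\qquad
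\frac{\widehat\Sigma_0-I_2}{t^2}\longrightarrow
\begin{pmatrix}\eps(1-\eps)/4&0\\0&\eps\end{pmatrix}.
\]
The first diagonal entry is strictly the smaller one, so the line $U_0$ converges
to the first coordinate axis. Hence
\[
\|\sdr\|\ge\|P_{U_0}\bar X_0\|=\big(\tfrac12+o(1)\big)\eps t .
\]
For large $n$, this exceeds $\frac\eps2\sqrt{\log(2/\tau)}$, and
$\log(2/\tau)\ge\frac14\log n$. Lemma~\ref{lem:event} completes the proof.\qed

\medskip
Only the first iteration was used. The example therefore also applies to the
pseudocode version of SDR in BMD, whose last step returns a median.

\end{document}
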